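\documentclass[reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}
\newtheorem{cor}[theo]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Twin characteristics and traces for non-convex\\ Hamilton-Jacobi equations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
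\maketitle

\begin{abstract}
We study whether a Lipschitz viscosity solution of a non-convex Hamilton-Jacobi equation has a normal derivative at almost every point of a given hypersurface, in any dimension. We prove that it does unless its two critical slopes belong to the convex hull of the non-outgoing zeros of the equation. As a consequence, for every $C^1$ Hamiltonian, solutions are differentiable in space and time at almost every point of \emph{every} time slice. For quadratic Hamiltonians of any signature, we obtain jump conditions on every rectifiable hypersurface. For the Neumann problem, a second criterion covers Hamiltonians with any number of wells in the normal gradient. The proofs rest on the fact that extremal gradients travel along straight characteristics, and that these characteristics fill every blow-up at a typical boundary point. A polynomial counterexample shows that genuine nonlinearity alone does not give traces, in contrast with scalar conservation laws.
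\end{abstract}

\tableofcontents

\section{Introduction}

We consider Lipschitz continuous viscosity solutions of
\begin{equation}\label{eq:HJ}
u_t+H(X,Du)=0\quad\mbox{in}\quad Q\subset\R^{1+d},
\end{equation}
where $X=(t,x)$, $d\ge1$, and $H$ is not assumed to be convex. The open set $Q$ lies on one side of a $C^1$ hypersurface $\Gamma$. This means that locally $Q=\{\delta>0\}$ and $\Gamma=\{\delta=0\}$ for a $C^1$ function $\delta$ with nonvanishing gradient. We write $\nabla=(\partial_t,D)$ and denote by $\nu=\nabla\delta/|\nabla\delta|$ the inward normal. For instance, $\Gamma$ may be the lateral boundary of a cylinder, the edge of a branch of a junction, a time slice or a shock front.

Throughout, $u$ is $L$-Lipschitz on $Q\cup\Gamma$. By Rademacher's theorem, its restriction to $\Gamma$ has a tangential gradient $\nabla_\Gamma u$ at almost every point of $\Gamma$. We ask whether $u$ also has a normal derivative, that is, whether it is differentiable relative to $Q\cup\Gamma$ at almost every point of $\Gamma$. When it is, the boundary, junction and jump conditions encoded by test functions become classical pointwise relations.

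For $P=(p_0,p)\in\R\times\R^d$, we set
\[G(X,P):=p_0+H(X,p).\]
The Hamiltonian is defined for $X$ in a neighbourhood of $Q\cup\Gamma$, and we use the following conditions:
\begin{equation}\label{eq:H}
\left\{\begin{array}{l}
\mbox{{\bf i)} $H$ is locally Lipschitz continuous in $(X,p)$,}\\[1mm]
\mbox{{\bf ii)} $D_pH$ exists and is continuous in $(X,p)$.}
\end{array}\right.
\end{equation}
Our exceptional sets are $\sigma$-porous (see Section~\ref{s2}). In particular they have zero surface measure. The first result needs no structure at all.

\begin{theo}[Differentiability on every time slice]\label{th:time}
Assume \eqref{eq:H} and let $u$ be a Lipschitz viscosity solution of \eqref{eq:HJ} in $(0,T)\times\Omega$, with $\Omega\subset\R^d$ open. For every $t_0\in(0,T)$, there is a $\sigma$-porous set $\cE\subset\Omega$ such that $u$ is differentiable at $(t_0,x)$ whenever $x\notin\cE$ and $u(t_0,\cdot)$ is differentiable at $x$. In particular, at every time, \eqref{eq:HJ} holds in the classical sense for almost every $x$.
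\end{theo}

We turn to a general hypersurface. Given $X\in\Gamma$, a zero $P$ of $G(X,\cdot)$ is called \emph{outgoing} if $D_PG$ exists and is continuous near $(X,P)$ and
\[\nu(X)\cdot D_PG(X,P)<0.\]
The incoming and glancing zeros are collected in the compact set
\[\cI(X):=\{P:\ |P|\le L,\ G(X,P)=0,\ P\mbox{ is not outgoing}\}.\]

\begin{theo}[A trace theorem without convexity]\label{th:main}
Assume \eqref{eq:H} i) and let $u$ be an $L$-Lipschitz viscosity solution of \eqref{eq:HJ}. There is a $\sigma$-porous set $\cE\subset\Gamma$ such that, at every $X\in\Gamma\setminus\cE$ where $\nabla_\Gamma u(X)$ exists, one of the following holds.
\begin{itemize}
\item[\bf a)] The function $u$ is differentiable at $X$ and $G(X,\nabla u(X))=0$.
\item[\bf b)] There are $\underline\lambda<\overline\lambda$ such that $\underline P:=\nabla_\Gamma u(X)+\underline\lambda\nu$ and $\overline P:=\nabla_\Gamma u(X)+\overline\lambda\nu$ satisfy
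\[G(X,\overline P)\le0\le G(X,\underline P)\qquad\mbox{and}\qquad \underline P,\ \overline P\in\conv\cI(X).\]
\end{itemize}
\end{theo}

No boundary condition is imposed here. Whether b) can occur is a finite dimensional question about $H$, and it is easily answered for several large classes.

\begin{cor}[Existence of the normal derivative]\label{cor:classes}
In the setting of Theorem~\ref{th:main}, assume one of the following.
\begin{itemize}
\item[\bf 1)] $H(X,\cdot)$ is a polynomial of degree at most two, of any signature.
\item[\bf 2)] $\Gamma=(0,T)\times\partial\Omega$. Moreover, writing $p=p'+q\nu$ with $p'\perp\nu$, there is for each $X\in\Gamma$ a convex function $\pi(p')$ such that $H$ is nondecreasing in $q$ on $\{q\ge\pi(p')\}$, while near each point of $\{q<\pi(p')\}$ the derivative $D_pH$ is continuous and $\partial_qH<0$.
\item[\bf 3)] $H$ satisfies \eqref{eq:H} ii) and $H(X,\cdot)$ is convex or concave.
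\end{itemize}
Then at almost every $X\in\Gamma$, either $u$ is differentiable, or $G(X,\cdot)$ vanishes on a nontrivial segment of the line $\nabla_\Gamma u(X)+\R\nu$.
\end{cor}

\begin{rem}
The last possibility cannot be removed: if $H(p)$ vanishes on a normal segment, then any function of the normal variable with slopes in that segment gives a solution. Case 2) puts no convexity condition on the dependence of $H$ on the tangential gradient. With $\pi=0$, it contains $q^2+k(X,p')$ for an arbitrary $k$, and all isotropic Hamiltonians $h(X,|p|)$ with $\partial_rh>0$ continuous for $r>0$. In particular, it contains the model case $a(X)|p|$ of \cite{FIM}.
\end{rem}

When $H$ has several wells in the normal direction, $\conv\cI(X)$ is large. We can then use a boundary condition. Let $Q=(0,T)\times\R^{d-1}\times(0,+\infty)$, and write $X=(X',x_d)$ and $P=(P',p_d)$, so that $X'$ includes time. The Neumann condition $\partial_{x_d}u=\gamma(X')$ has its usual viscosity meaning: for $X\in\Gamma$ and semi-differentials relative to $Q\cup\Gamma$,
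\begin{equation}\label{eq:neumann}
\left\{\begin{array}{ll}
G(X,P)\le0&\quad\mbox{if}\quad P\in D^+u(X)\ \mbox{ and }\ p_d<\gamma,\\
G(X,P)\ge0&\quad\mbox{if}\quad P\in D^-u(X)\ \mbox{ and }\ p_d>\gamma.
\end{array}\right.
\end{equation}
The choice $\gamma=-L-1$ covers state constraints. Where $\nabla_\Gamma u(X)$ exists, we define
\[\cN(X):=\big\{P:\ G=0,\quad (p_d-\gamma)\,\partial_{p_d}G=0,\quad (P'-\nabla_\Gamma u(X))\cdot D_{P'}G=0\quad\mbox{at }(X,P)\big\}.\]

\begin{theo}[Traces for the Neumann problem]\label{th:neumann}
Assume \eqref{eq:H} and $\gamma\in C^{1,1}$, and let $u$ be a Lipschitz viscosity solution of \eqref{eq:HJ}, \eqref{eq:neumann}. There is a $\sigma$-porous set $\cE\subset\Gamma$ such that $u$ is differentiable at every $X\in\Gamma\setminus\cE$ where $P^\circ:=\nabla_\Gamma u(X)$ exists and one of the following holds.
\begin{itemize}
\item[\bf a)] $\cN(X)\subset\{p_d=\gamma\}$.
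\item[\bf b)] $P^\circ\notin\conv\{P':\ P\in\cN(X),\ P'\ne P^\circ\}$, and $G(X,P^\circ,\cdot)$ vanishes on no interval.
\end{itemize}
\end{theo}

\begin{cor}[Hamiltonians with several wells]\label{cor:wells}
In the setting of Theorem~\ref{th:neumann}, the following holds.
\begin{itemize}
\item[\bf 1)] If $H=h(X,p_d)+k(X,p_1,\dots,p_{d-1})$, where $h(X,\cdot)$ is constant on no interval and $k(X,\cdot)$ is strictly convex or strictly concave, then $u$ is differentiable at almost every point of $\Gamma$.
\item[\bf 2)] If $H=h(X,|p|)$ with an arbitrary profile $h$ and $\gamma=0$, then $u$ is differentiable at almost every $X\in\Gamma$ where $-u_t(X)$ is not a critical value of $h(X,\cdot)$.
\end{itemize}
\end{cor}

Some condition on the shape of $H$ is necessary in these boundary results, and genuine nonlinearity cannot replace it.

\begin{pro}[Genuine nonlinearity does not give traces]\label{pro:counter}
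There is a coercive polynomial $H$ on $\R^2$, affine on no segment, and a bounded Lipschitz stationary solution $u$ of \eqref{eq:HJ} in $\{x_2>0\}$ with the following properties. It vanishes on $\{x_2=0\}$, it satisfies \eqref{eq:neumann} with $\gamma=0$, and $\partial_{x_2}u(x_1,0)$ does not exist unless $x_1$ is a dyadic rational.
\end{pro}

\paragraph{Main contribution.}
Without convexity, a viscosity solution need not be made of characteristics \cite{R}, and no semi-concavity estimate is available. Our key observation is that a gradient which is \emph{extremal} among all nearby gradients still travels along a straight characteristic, and that $u$ has the classical increment along it. We detect such a gradient through a pair of nearby points that move together, hence the name \emph{twin characteristics}.

A single line carries little information. But at a typical boundary point, a limiting gradient is also a limiting gradient at every point of the blown-up boundary. If it is extremal and outgoing, the corresponding parallel lines fill the half-space. They show at once that all blow-ups are linear and that they coincide.

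Our conclusions concern difference quotients. In the generality of Theorems~\ref{th:time} and~\ref{th:main}, the gradient itself need not converge in $L^1$ as one approaches $\Gamma$ (Remark~\ref{rem:L1}). We do not know whether normal derivatives exist for a generic coercive Hamiltonian in every dimension.

\paragraph{Comparison with known results.}
For scalar conservation laws, strong traces were obtained by A.~Vasseur \cite{V} under a nondegeneracy condition, and by E.~Panov \cite{Pa} and Y.-S.~Kwon and A.~Vasseur \cite{KV} for general fluxes. These results apply to $u_x$ when $d=1$ and $H=H(p)$, and in that case they are stronger than ours. They do not apply for $d\ge2$, where $Du$ solves a system.

In higher dimension, R.~Monneau \cite{M} proved the existence of strong traces for strictly convex Hamiltonians, and showed that tangential differentiability then implies differentiability. His proof goes through a Liouville theorem in the half-space, which he also showed to be false without convexity. We obtain this implication for non-convex Hamiltonians, outside a $\sigma$-porous set and without a Liouville theorem.

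P.-L.~Lions and P.~Souganidis \cite{LS}, and N.~Forcadel, C.~Imbert and R.~Monneau \cite{FIM}, prove comparison principles by blow-up. They work with an upper and a lower critical slope, which may a priori differ. Our results say when the two slopes of a solution agree. Lemma~\ref{lem:slopes} and the last step of Section~\ref{s5} adapt their arguments.

Three other ideas are borrowed. Lemma~\ref{lem:twin} is a localized form of the weak Bernstein method of G.~Barles \cite{B}. The special role of extremal gradients is suggested by the adjoint method of L.~C.~Evans \cite{E}, in which the gradient is an average of earlier gradients. Lemma~\ref{lem:typical} is a version of the principle of D.~Preiss \cite{Pr} that translates of blow-ups are blow-ups at typical points.

\paragraph{Organization of the paper.}
Section~\ref{s2} gathers lemmas on blow-ups at a boundary point. Section~\ref{s3} contains the transport inequality for extremal gradients. Theorems~\ref{th:time} and~\ref{th:main} are proved in Section~\ref{s4}, with their consequences for shocks and boundary conditions. The Neumann problem is treated in Section~\ref{s5} and the counterexamples in Section~\ref{s6}.

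\section{Boundary lemmas}\label{s2}

All our statements are local. We extend $u$ to an $L$-Lipschitz function on $\R^{1+d}$.

For $X\in Q\cup\Gamma$, let $\cR(X)$ be the set of \emph{reachable gradients}, that is, of limits of $\nabla u(X_n)$ along points of differentiability $Q\ni X_n\to X$. This set is nonempty and compact, and the map $\cR$ has a closed graph. Since the equation holds at points of differentiability,
\[\cR(X)\subset\{P:\ |P|\le L,\ G(X,P)=0\}.\]
Near $X$, the gradient of $u$ is almost everywhere in $Q$ within $o(1)$ of $\cR(X)$. Suppose that $X_n\ne Y_n$ tend to $X$ inside a ball contained in $Q$, or inside a closed half-ball contained in $Q\cup\Gamma$, and that $(Y_n-X_n)/|Y_n-X_n|\to\xi$. Integrating along segments then gives
\begin{equation}\label{eq:chord}
\limsup_{n\to\infty}\frac{u(Y_n)-u(X_n)}{|Y_n-X_n|}\le\max_{P\in\cR(X)}P\cdot\xi .
\end{equation}

Fix $X_0\in\Gamma$ and set
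\[\nu:=\nu(X_0),\qquad \HH:=\{X:\ \nu\cdot X>0\},\qquad K:=\conv\cR(X_0).\]
A \emph{blow-up} is a locally uniform limit on $\overline\HH$, along some sequence $r_k\to0^+$, of the functions
\[u_{X_0,r}(X):=\frac{u(X_0+rX)-u(X_0)}{r}.\]
The set $\cT$ of blow-ups is nonempty, compact, and invariant under the dilations $v\mapsto v(s\,\cdot)/s$. By stability and weak convergence of the gradients, every $v\in\cT$ satisfies
\begin{equation}\label{eq:frozen}
G(X_0,\nabla v)=0\ \mbox{ in $\HH$ in the viscosity sense,}\qquad \nabla v\in K\ \mbox{ a.e. in }\HH .
\end{equation}
The function $u$ is differentiable at $X_0$ if and only if $\cT$ consists of one linear function. In that case $G(X_0,\nabla u(X_0))=0$.

\begin{lem}[Critical slopes]\label{lem:slopes}
Assume that $P^\circ=\nabla_\Gamma u(X_0)$ exists. Let $\overline\lambda$ and $\underline\lambda$ be the supremum and the infimum of
\[\frac{v(X)-P^\circ\cdot X}{\nu\cdot X}\qquad\mbox{over}\quad v\in\cT,\ X\in\HH .\]
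Then $\overline P:=P^\circ+\overline\lambda\nu$ and $\underline P:=P^\circ+\underline\lambda\nu$ belong to $K$, and $G(X_0,\overline P)\le0\le G(X_0,\underline P)$. If $\underline\lambda=\overline\lambda$, then $u$ is differentiable at $X_0$.
\end{lem}

\begin{proof}
Every blow-up equals $P^\circ\cdot X$ on $\partial\HH$, so both slopes lie in $[-L,L]$. Take $v_n\in\cT$ and points $Y_n+s_n\nu$, with $Y_n\in\partial\HH$ and $s_n>0$, that approach the supremum. A subsequence of
\[\frac{v_n(Y_n+s_n\,\cdot)-P^\circ\cdot Y_n}{s_n}\]
converges to a function $v$ satisfying \eqref{eq:frozen}. Moreover $v(X)\le\overline P\cdot X$, with equality on $\partial\HH$ and at $X=\nu$. Testing at $\nu$ gives $G(X_0,\overline P)\le0$.

Comparing the values of $v$ at $\nu$ and on $\partial\HH$, we also get $\overline P\cdot Z\le\max_{P\in K}P\cdot Z$ whenever $\nu\cdot Z=\pm1$. This extends to all $Z$ by homogeneity and continuity, so $\overline P\in K$. The argument for $\underline P$ is symmetric, and the last assertion is clear.
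\end{proof}

A set $E\subset\Gamma$ is \emph{porous at} $X$ if
\[\limsup_{\Gamma\ni Z\to X}\frac{\dist(Z,E)}{|Z-X|}>0 .\]
It is \emph{porous} if it is porous at each of its points, and \emph{$\sigma$-porous} if it is a countable union of porous sets. A point where $E$ is porous is not a density point of $\overline E$. Hence $\sigma$-porous sets are negligible, by Lebesgue's density theorem. For any set $E$, the subset
\[E^\sharp:=\{X\in E:\ E\mbox{ is porous at }X\}\]
is porous.

\begin{lem}[Typical boundary points]\label{lem:typical}
There is a $\sigma$-porous set $\cE\subset\Gamma$ such that the following holds for $X_0\in\Gamma\setminus\cE$.
\begin{itemize}
\item[\bf i)] For all $P\in\cR(X_0)$, $Y\in\partial\HH$ and $r_k\to0^+$, there are $Z_k\to Y$ such that $X_0+r_kZ_k\in Q$ is a point of differentiability of $u$ and $\nabla u(X_0+r_kZ_k)\to P$.
\item[\bf ii)] If $\Gamma$ is flat, $v\in\cT$ and $Y\in\partial\HH$, then $v(Y+\cdot)-v(Y)\in\cT$.
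\end{itemize}
\end{lem}

\begin{proof}
We use the following observation twice. If $X_0\in E\setminus E^\sharp$, then $E$ contains points of the form $X_0+r_kY+o(r_k)$, because $\Gamma$ does.

For each open ball $B\subset\R^{1+d}$ with rational centre and radius, let $E_B:=\{X\in\Gamma:\ \cR(X)\cap B\ne\emptyset\}$, and put $E_B^\sharp$ in $\cE$. If $P\in B$, then $E_B$ contains points $X_0+r_kY+o(r_k)$. Arbitrarily close to each of them, there are points of $Q$ where $\nabla u$ exists and belongs to $B$. We shrink $B$ to $P$ and get i) by a diagonal argument.

Now let $\Gamma$ be flat. The $L$-Lipschitz functions on $\overline\HH$ that vanish at $0$ form a compact metric space. For $O$ in a countable basis of its open sets and $n\ge1$, let
\[E_{O,n}:=\{X\in\Gamma:\ u_{X,r}\notin O\ \mbox{ for all }r<1/n\},\]
and put $E_{O,n}^\sharp$ in $\cE$. Let $v=\lim u_{X_0,r_k}$ and $\tilde v:=v(Y+\cdot)-v(Y)$. If $\tilde v\notin\cT$, then $X_0\in E_{O,n}$ for some $n$ and some $O\ni\tilde v$. So there are points $Y_k=X_0+r_kY+o(r_k)$ in $E_{O,n}$. But $u_{Y_k,r_k}\to\tilde v\in O$, which is absurd.
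\end{proof}

We select extremal gradients as farthest points.

\begin{lem}[Farthest points]\label{lem:far}
Let $\cR\subset\R^{1+d}$ be nonempty and compact.
\begin{itemize}
\item[\bf i)] If $P_n$ is a point of $\cR$ farthest from $-ne$, then $e\cdot P_n\to\max_{P\in\cR}e\cdot P$ as $n\to\infty$.
\item[\bf ii)] If $P^*$ is a point of $\cR$ farthest from $a_0$, then it is the only point of $\cR$ farthest from $a:=2a_0-P^*$.
\end{itemize}
\end{lem}

\begin{proof}
The point $P_n$ maximizes $e\cdot P+|P|^2/(2n)$ over $\cR$, which gives i). For $P\in\cR$, we have
\[|P-a|\le|P-a_0|+|P^*-a_0|\le2|P^*-a_0|,\]
and both inequalities are equalities exactly when $P=P^*$.
\end{proof}

\section{Twin characteristics}\label{s3}

For $a\in\R^{1+d}$ and $X\in Q\cup\Gamma$, we set
\[\ell_a(X):=\max_{P\in\cR(X)}|P-a|,\qquad M_a(X):=\{P\in\cR(X):\ |P-a|=\ell_a(X)\}.\]
The function $\ell_a$ is upper semi-continuous. The next lemma says that it is a subsolution of a transport equation whose velocity is the characteristic velocity of an extremal gradient. We allow the test function to depend on $u$. This is how we will follow the value of $u$ along characteristics.

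\begin{lem}[Transport of extremal gradients]\label{lem:twin}
Let $\varphi(X,\zeta)$ be a $C^1$ function such that $\ell_a-\varphi(\cdot,u(\cdot))$ has a local maximum at $\bar X\in Q$, with $\ell_a(\bar X)>0$. Assume that $D_PG$ exists and is continuous near $\{\bar X\}\times M_a(\bar X)$. Let $\Lambda$ be a Lipschitz constant of $G(\cdot,P)$ near $\bar X$, uniform for $|P|\le L+1$. Then there is $P\in M_a(\bar X)$ such that
\begin{equation}\label{eq:twin}
D_PG(\bar X,P)\cdot\big(\nabla_X\varphi+\partial_\zeta\varphi\;P\big)\le\Lambda,
\end{equation}
where the derivatives of $\varphi$ are taken at $(\bar X,u(\bar X))$.

If $Q$ is the half-space and \eqref{eq:neumann} holds with $\gamma=0$, then the same is true for a local maximum $\bar X\in\Gamma$ relative to $Q\cup\Gamma$, provided that
\begin{equation}\label{eq:sign}
\mbox{either}\quad a_d=0\ \mbox{ and }\ \partial_{x_d}\varphi=0\ \mbox{ on }\{x_d=0\},\qquad\mbox{or}\quad p_d(p_d-a_d)>0\ \mbox{ for all }P\in M_a(\bar X).
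\end{equation}
\end{lem}

\begin{proof}
Set $w(X):=u(X)-a\cdot X$ and $m(X):=\varphi(X,u(X))$. After adding $|X-\bar X|^2$ and a constant to $\varphi$, we may assume that
\[m(\bar X)=\ell_a(\bar X)\qquad\mbox{and}\qquad \ell_a<m\quad\mbox{on}\quad B\setminus\{\bar X\},\]
where $B$ is a small closed ball centred at $\bar X$. We first treat the case $\bar X\in Q$.\medskip

\noindent{\bf Step 1: doubling the variables.}
For small $\e,\rho>0$, consider on $B\times B$ the function
\[\Psi(X,Y):=w(Y)-w(X)-(m(X)-\e)|Y-X|-\frac{|Y-X|^2}{\rho}.\]
There are points $X$ close to $\bar X$ where $|\nabla w(X)|>m(X)-\e>0$. Taking $Y=X+s\nabla w(X)$ with $s>0$ small, we see that $\max\Psi>0$. So at a maximum point $(X,Y)$, we have $h:=|Y-X|>0$ and
\begin{equation}\label{eq:quot}
m(X)-\e+\frac h\rho<\frac{w(Y)-w(X)}{h}.
\end{equation}
Let $\rho\to0$ with $\e$ fixed. The right hand side is bounded, so $h\to0$. Along a subsequence, $X$ and $Y$ tend to some $X_\e\in B$, and \eqref{eq:chord} gives
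\[0\le\limsup\frac h\rho\le\ell_a(X_\e)-m(X_\e)+\e\le\e .\]
Since $\ell_a-m$ is upper semi-continuous with a strict maximum at $\bar X$, this forces $X_\e\to\bar X$ as $\e\to0$. We can therefore choose $\e_n,\rho_n\to0$ and maximum points $(X_n,Y_n)$ such that
\[X_n,Y_n\to\bar X,\qquad \frac{h_n}{\rho_n}\to0,\qquad \xi_n:=\frac{Y_n-X_n}{h_n}\to\xi .\]
By \eqref{eq:quot} and \eqref{eq:chord}, some $P\in\cR(\bar X)$ satisfies $(P-a)\cdot\xi\ge\ell_a(\bar X)\ge|P-a|$. Hence
\[P=a+\ell_a(\bar X)\,\xi\in M_a(\bar X).\]

\noindent{\bf Step 2: the twin gradients.}
Let $\mu_n:=m(X_n)-\e_n+2h_n/\rho_n$, so that $\mu_n\to\ell_a(\bar X)$. Maximality in $Y$ gives
\[P_n:=a+\mu_n\xi_n\in D^+u(Y_n).\]
Let $\alpha_n:=\nabla_X\varphi$ and $\beta_n:=\partial_\zeta\varphi$, both taken at $(X_n,u(X_n))$. As $u$ is Lipschitz,
\[m(X)-m(X_n)=\alpha_n\cdot(X-X_n)+\beta_n\big(u(X)-u(X_n)\big)+o(|X-X_n|).\]
Maximality in $X$ thus reads
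\[(1+h_n\beta_n)\big(u(X)-u(X_n)\big)\ge(a+\mu_n\xi_n-h_n\alpha_n)\cdot(X-X_n)+o(|X-X_n|).\]
For large $n$, this means that
\[\tilde P_n:=\frac{a+\mu_n\xi_n-h_n\alpha_n}{1+h_n\beta_n}\in D^-u(X_n).\]
Both $P_n$ and $\tilde P_n$ tend to $P$, and
\begin{equation}\label{eq:diff}
P_n-\tilde P_n=h_n(\alpha_n+\beta_n\tilde P_n).
\end{equation}

\noindent{\bf Step 3: the viscosity inequalities.}
We have
\begin{equation}\label{eq:visc}
G(Y_n,P_n)\le0\le G(X_n,\tilde P_n),
\end{equation}
and so $G(X_n,P_n)-G(X_n,\tilde P_n)\le\Lambda h_n$. We divide by $h_n$ and use \eqref{eq:diff} and the continuity of $D_PG$ near $(\bar X,P)$. In the limit, we get \eqref{eq:twin}.\medskip

\noindent{\bf Step 4: the Neumann case.}
Here $B$ is a closed half-ball, and we replace $m(X)-\e$ by $m(X)-\e(1+x_d+y_d)$ in $\Psi$ and in $\mu_n$. Step 1 is unchanged, up to a constant factor in front of $\e$. Step 2 now gives
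\[P_n=a+\mu_n\xi_n-\e_nh_n\nu,\qquad (1+h_n\beta_n)\tilde P_n=a+\mu_n\xi_n-h_n\alpha_n+\e_nh_n\nu,\]
so that \eqref{eq:diff} holds up to $o(h_n)$. It remains to check \eqref{eq:visc} when a point lies on $\Gamma$.

If $Y_n\in\Gamma$ along a subsequence, then $\xi_n\cdot\nu\le0$. In the first case of \eqref{eq:sign}, this gives $P_n\cdot\nu<0$ directly. In the second case, it gives $p_d-a_d\le0$ in the limit, so $p_d<0$, and again $P_n\cdot\nu<0$ for large $n$. Likewise, if $X_n\in\Gamma$, then $\xi_n\cdot\nu\ge0$, and either case of \eqref{eq:sign} gives $\tilde P_n\cdot\nu>0$ for large $n$. Thus \eqref{eq:visc} follows from \eqref{eq:neumann}.
\end{proof}

\section{The trace theorem on a $C^1$ hypersurface}\label{s4}

The following proposition is the heart of the paper. It does not assume tangential differentiability.

\begin{pro}[Blow-ups are ruled by parallel characteristics]\label{pro:ruled}
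Let $X_0\in\Gamma$ have property i) of Lemma~\ref{lem:typical}. Assume that $M_a(X_0)=\{P^*\}$ for some $a\ne P^*$, and that $P^*$ is outgoing. Set $b:=-D_PG(X_0,P^*)$. Then every $v\in\cT$ satisfies
\begin{equation}\label{eq:ruled}
v(Y+\tau b)=v(Y)+\tau\,P^*\cdot b\qquad\mbox{for all}\quad Y\in\partial\HH,\ \tau>0 .
\end{equation}
In particular, if $\nabla_\Gamma u(X_0)$ exists, then $u$ is differentiable at $X_0$.
\end{pro}

\begin{proof}
Since $\nu\cdot b>0$, every point can be written uniquely as $X=\Pi X+s(X)b$, with $\Pi X\in\partial\HH$ and with $\Pi$ and $s$ linear. If $\nabla_\Gamma u(X_0)$ exists, then \eqref{eq:ruled} says that every blow-up equals
\[X\mapsto\nabla_\Gamma u(X_0)\cdot\Pi X+s(X)\,P^*\cdot b,\]
so $u$ is differentiable at $X_0$. It remains to prove \eqref{eq:ruled}. Suppose that it fails for some $v$, $Y$ and $\tau$.\medskip

\noindent{\bf Step 1: rescaling.}
We may assume that $X_0=0$ and $|\nabla\delta(0)|=1$. Let $v=\lim u_k$ with $u_k:=u_{0,r_k}$, and set
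\[\delta_k(X):=\frac{\delta(r_kX)}{r_k},\qquad \ell_k(X):=\ell_a(r_kX),\qquad R:=|P^*-a|>0 .\]
Then $\delta_k\to\nu\cdot X$ in $C^1_{loc}$. The function $u_k$ solves $G(r_kX,\nabla u_k)=0$ in $\{\delta_k>0\}$, and $\ell_k$ is the function $\ell_a$ associated with $u_k$. On bounded sets, the Lipschitz constant in $X$ of the rescaled equation is $O(r_k)$.

Consider the oblique cylinder
\[C:=\{X:\ |\Pi X-Y|\le1,\ -1\le s(X)\le\tau\},\qquad C_k:=C\cap\{\delta_k>0\}.\]
By Lemma~\ref{lem:typical} i), there are points $Z_k\in C_k$ with $Z_k\to Y$ and $\nabla u_k(Z_k)\to P^*$. As $\ell_a$ is upper semi-continuous at $0$, we get
\[\ell_k(Z_k)\to R\qquad\mbox{and}\qquad \e_k:=\sup_{C_k}\ell_k-\ell_k(Z_k)\to0 .\]
We choose $\eta_k\to0^+$ such that $(\e_k+r_k)/\eta_k\to0$.\medskip

\noindent{\bf Step 2: the test function.}
We measure the distance to the expected characteristic, and to the expected value along it, by
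\[E(X,\zeta):=|\Pi X-Y|^2+\big(\zeta-v(Y)-P^*\cdot(X-Y)\big)^2 .\]
Let $S$ be the part of $C\cap\overline\HH$ where $|\Pi X-Y|=1$ or $s(X)=\tau$. Since \eqref{eq:ruled} fails, $E(X,v(X))$ is positive on the compact set $S$. We fix $\beta>0$ such that
\begin{equation}\label{eq:beta}
E(X,v(X))>\beta\tau\quad\mbox{on}\quad S,
\end{equation}
and we define
\[\phi_k(X,\zeta):=E(X,\zeta)-\beta s(X)+\frac{\sigma_k}{\delta_k(X)},\qquad \sigma_k:=\frac{\delta_k(Z_k)}{k}.\]
Then $\phi_k(Z_k,u_k(Z_k))\to0$, and $\phi_k\ge-\beta\tau$ on $C_k\times\R$.\medskip

\noindent{\bf Step 3: the maximum is interior.}
The function $\ell_k-\eta_k\phi_k(\cdot,u_k(\cdot))$ is upper semi-continuous on $C_k$ and tends to $-\infty$ as $\delta_k\to0$. So it has a maximum point $X_k\in C_k$. Comparing with $Z_k$, we find
\[\phi_k(X_k,u_k(X_k))\le\phi_k(Z_k,u_k(Z_k))+\frac{\e_k}{\eta_k}=o(1)\qquad\mbox{and}\qquad \ell_k(X_k)\ge\ell_k(Z_k)-O(\eta_k).\]
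Any limit point $X_\infty$ of $(X_k)$ lies in $C\cap\overline\HH$. By the first inequality it satisfies $E(X_\infty,v(X_\infty))\le\beta\tau$, so it is not in $S$, by \eqref{eq:beta}. Hence $X_k$ is an interior point of $C_k$ for large $k$.

By the second inequality, $\ell_k(X_k)\to R$. Since $\cR$ has a closed graph and $M_a(0)=\{P^*\}$, the sets $M_a(r_kX_k)$ converge to $\{P^*\}$.\medskip

\noindent{\bf Step 4: the contradiction.}
For large $k$, we can apply Lemma~\ref{lem:twin} to $u_k$ and $\varphi=\eta_k\phi_k$. It provides $P_k\to P^*$ such that $b_k:=-D_PG(r_kX_k,P_k)$ tends to $b$ and
\[b_k\cdot\big(\nabla_XE+\partial_\zeta E\;P_k\big)-\beta s(b_k)-\frac{\sigma_k}{\delta_k^2}\,b_k\cdot\nabla\delta_k\ge-\frac{O(r_k)}{\eta_k}\qquad\mbox{at}\quad(X_k,u_k(X_k)).\]
The first term equals
\[2(\Pi X_k-Y)\cdot\Pi b_k+2\big(u_k(X_k)-v(Y)-P^*\cdot(X_k-Y)\big)\,(P_k-P^*)\cdot b_k .\]
It tends to $0$, because $\Pi b=0$ and $P_k\to P^*$. Moreover $s(b_k)\to1$, and $b_k\cdot\nabla\delta_k(X_k)\to b\cdot\nu>0$, so the third term is negative for large $k$. In the limit we obtain $-\beta\ge0$, a contradiction.
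\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\cE$ be given by Lemma~\ref{lem:typical}, and let $X_0\notin\cE$ be a point where $\nabla_\Gamma u$ exists.

If $\cR(X_0)\subset\conv\cI(X_0)$, then $K\subset\conv\cI(X_0)$. In this case Lemma~\ref{lem:slopes} gives a) if $\underline\lambda=\overline\lambda$, and b) otherwise.

If not, there is a vector $e\ne0$ such that
\[\max_{P\in\cR(X_0)}e\cdot P>\sup_{P\in\cI(X_0)}e\cdot P,\]
with the convention $\sup\emptyset=-\infty$. By Lemma~\ref{lem:far} i), for large $n$, a point $P^*$ of $\cR(X_0)$ farthest from $-ne$ is not in $\cI(X_0)$. It is therefore outgoing. By Lemma~\ref{lem:far} ii), Proposition~\ref{pro:ruled} applies and gives a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:time}]
We apply Theorem~\ref{th:main} on each side of $\Gamma=\{t=t_0\}$. On the side $t<t_0$, we have $\nu\cdot D_PG=-1$, so $\cI(X)$ is empty. On the side $t>t_0$, the function $G$ is increasing in the direction $\nu$. In both cases b) is impossible. The two one-sided time derivatives are both equal to $-H(t_0,x,Du(t_0,x))$, so $u$ is differentiable at $(t_0,x)$.
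\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
We show that b) forces $G=G(X,\cdot)$ to vanish on $[\underline P,\overline P]$. This is clear if $\cI(X)$ lies in a convex set on which $G$ is nondecreasing in the direction $\nu$. Such a set is $\{\nu\cdot D_PG\ge0\}$ in case 1), because $D_PG$ is affine, and $\{q\ge\pi(p')\}$ in case 2).

Now let $G$ be convex. Then $G\le0$ on $\conv\cI(X)$, and so $G(\underline P)=0$. Write $\underline P=\sum\theta_iP_i$ as a convex combination with $\theta_i>0$ and $P_i\in\cI(X)$. The tangent affine function of $G$ at $\underline P$ is nonpositive at each $P_i$ and vanishes at $\underline P$. Hence it vanishes at each $P_i$, where it touches $G$ from below. It follows that $\nu\cdot D_PG(\underline P)=\nu\cdot D_PG(P_i)\ge0$. By convexity, $G\ge0$ on $[\underline P,\overline P]$, and so $G=0$ there. If $G$ is concave, we argue in the same way at $\overline P$.
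\end{proof}

We end this section with two consequences.

\begin{cor}[Jump conditions for quadratic Hamiltonians]\label{cor:shock}
Let $H$ satisfy \eqref{eq:H} i) and be a polynomial of degree at most two in $p$. Let $u$ be a Lipschitz viscosity solution in an open subset of $\R^{1+d}$, and let $\Sigma$ be a countably $d$-rectifiable subset of it, with unit normal $\nu$. At $\mathcal H^d$-almost every $X\in\Sigma$, either $G(X,\cdot)$ vanishes on the whole line $\nabla_\Sigma u+\R\nu$, or $u$ has one-sided gradients $P^\pm=\nabla_\Sigma u+\lambda^\pm\nu$ on the sides $\pm\nu$. In the latter case, they satisfy the Rankine-Hugoniot and Oleinik conditions
\[G(X,P^\pm)=0\qquad\mbox{and}\qquad(\lambda^+-\lambda^-)\,G(X,P)\ge0\quad\mbox{for all}\quad P\in[P^-,P^+].\]
\end{cor}

\begin{proof}
Up to a negligible set, $\Sigma$ is covered by countably many $C^1$ hypersurfaces. We apply Corollary~\ref{cor:classes} on both sides of each. A polynomial that vanishes on a segment vanishes on the whole line. Otherwise $P^\pm$ exist, and the segment $[P^-,P^+]$ is contained in $D^-u(X)$ if $\lambda^+\ge\lambda^-$, and in $D^+u(X)$ if $\lambda^+\le\lambda^-$.
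\end{proof}

\begin{rem}[The boundary condition holds pointwise]
Suppose that $u$ satisfies $u_t+F(X,Du)=0$ on $(0,T)\times\partial\Omega$ in the weak viscosity sense used in \cite{FIM}. At a boundary point of differentiability, $\nabla u\pm s\nu\in D^\pm u(X)$ for all $s\ge0$. Therefore
\[\sup_{s\ge0}\,\min(F,H)(X,Du+s\nu)\ \le\ H(X,Du)=-u_t\ \le\ \inf_{s\ge0}\,\max(F,H)(X,Du-s\nu).\]
In terms of the relaxation operator $\mathfrak R$ of \cite{FIM1}, this gives $u_t+\mathfrak RF(X,Du)=0$ in the classical sense. It is the multi-dimensional counterpart of the Bardos-Le Roux-N\'ed\'elec condition \cite{BLN}, and it holds almost everywhere whenever our trace results apply.
\end{rem}

\section{The Neumann problem on a half space}\label{s5}

\begin{proof}[Proof of Theorem~\ref{th:neumann}]
Replacing $u$ by $u-\gamma(X')x_d$ preserves \eqref{eq:H} and only shifts $p_d$ on $\Gamma$. So we may assume that $\gamma=0$. Let $\cE$ be given by Lemma~\ref{lem:typical}. Let $X_0\notin\cE$ be a point where $P^\circ=\nabla_\Gamma u(X_0)$ exists but $u$ is not differentiable. We show that neither a) nor b) holds.

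We take $X_0=0$ and $u(0)=0$, and we write $\cR=\cR(0)$ and $\cN=\cN(0)$. By Lemma~\ref{lem:slopes},
\begin{equation}\label{eq:two}
(P^\circ,\underline\lambda),\ (P^\circ,\overline\lambda)\in K\qquad\mbox{with}\qquad\underline\lambda<\overline\lambda .
\end{equation}

\noindent{\bf Step 1: farthest points belong to $\cN$.}
Let $a_0\in\partial\HH$ and let $P^*$ be a point of $\cR$ farthest from $a_0$. We claim that $P^*\in\cN$.

Set $a:=2a_0-P^*$. Then $M_a(0)=\{P^*\}$ and $a_d=-p^*_d$. Moreover $R:=|P^*-a|>0$, since $\cR$ is not a singleton. By Proposition~\ref{pro:ruled}, $P^*$ is not outgoing. Thus $b=(b',b_d):=-D_PG(0,P^*)$ satisfies $b_d\le0$.

Suppose that $P^*\notin\cN$. Then we are in one of the following two cases, and for small $\theta>0$ we define $\psi$ accordingly:
\[\begin{array}{lll}
\mbox{(A)}&p^*_d\ne0\ \mbox{ and }\ b_d<0,&\quad\psi(X,\zeta):=x_d,\\[1mm]
\mbox{(B)}&p^*_db_d=0\ \mbox{ and }\ \kappa:=((P^*)'-P^\circ)\cdot b'\ne0,&\quad\psi(X,\zeta):=L\sqrt{x_d^2+\theta^4}-\sgn(\kappa)\,(\zeta-P^\circ\cdot X').
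\end{array}\]
The quantity $b\cdot(\nabla_X\psi+\partial_\zeta\psi\,P^*)$ equals $b_d<0$ in case (A), and is at most $-|\kappa|$ in case (B). Let $\phi:=\psi+\theta|X|^2$, and let $B^+$ be the closed unit half-ball. We fix $\theta$ so small that $L\theta<1$ and, for some $c>0$,
\begin{equation}\label{eq:neg}
b\cdot(\nabla_X\phi+\partial_\zeta\phi\;P^*)\le-c\qquad\mbox{on}\quad B^+\times\R .
\end{equation}

Let $u_k=u_{0,r_k}$ converge to some $v\in\cT$. Since $|v(X)-P^\circ\cdot X'|\le Lx_d$, we have $\psi(X,v(X))\ge0$. Hence
\[\phi(0,0)\le L\theta^2<\theta\le\phi(X,v(X))\qquad\mbox{for}\quad X\in B^+,\ |X|=1 .\]
Let $\ell_k:=\ell_a(r_k\,\cdot)$ and $\e_k:=\sup_{B^+}\ell_k-R$, so that $\e_k\to0$. Choose $\eta_k\to0^+$ with $(\e_k+r_k)/\eta_k\to0$, and let $X_k$ maximize $\ell_k-\eta_k\phi(\cdot,u_k(\cdot))$ over $B^+$.

We compare with the point $X=0$, as in Step 3 of the proof of Proposition~\ref{pro:ruled}. This shows that $|X_k|<1$ for large $k$, that $\ell_k(X_k)\to R$, and that $M_a(r_kX_k)$ converges to $\{P^*\}$. If $p^*_d\ne0$, the second condition in \eqref{eq:sign} holds for large $k$, because $p^*_d-a_d=2p^*_d$. If $p^*_d=0$, we are in case (B) and the first condition holds. So Lemma~\ref{lem:twin} applies, whether or not $X_k$ is on the boundary. It gives $P_k\to P^*$ and $b_k\to b$ such that
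\[b_k\cdot(\nabla_X\phi+\partial_\zeta\phi\;P_k)\ge-\frac{O(r_k)}{\eta_k}\qquad\mbox{at}\quad(X_k,u_k(X_k)).\]
This contradicts \eqref{eq:neg} and proves the claim.\medskip

\noindent{\bf Step 2: condition a) fails.}
For $A>0$, the function $u(X',Ax_d)$ solves a problem of the same type, and property i) of Lemma~\ref{lem:typical} is preserved. The sets $\cR$ and $\cN$ are replaced by their images under $(P',p_d)\mapsto(P',Ap_d)$. By Step 1 with $a_0=0$, any maximizer of $|P'|^2+A^2p_d^2$ over $\cR$ lies in $\cN$. By \eqref{eq:two}, $\cR$ is not contained in $\{p_d=0\}$. So for large $A$, such a maximizer has $p_d\ne0$, and a) fails.\medskip

From now on, we assume b) and look for a contradiction.\medskip

\noindent{\bf Step 3: the tangential gradient is an extreme point.}
Let $K'$ be the projection of $K$ on the variable $P'$. By Step 1 and Lemma~\ref{lem:far} i), the compact sets $\cR$ and $\cR\cap\cN$ have the same support function in every tangential direction. Therefore
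\[K'=\conv\{P':\ P\in\cR\cap\cN\}.\]
By \eqref{eq:two}, $P^\circ\in K'$. If $P^\circ$ were not an extreme point of $K'$, it would be a convex combination, with positive weights, of such points $P'$, not all equal to $P^\circ$. Discarding those equal to $P^\circ$ would contradict b). So $P^\circ$ is an extreme point of $K'$.

After subtracting $P^\circ\cdot X'$ from $u$, we may assume that $P^\circ=0$. We set $g(\lambda):=G(0,\lambda\nu)$.\medskip

\noindent{\bf Step 4: one-dimensional blow-ups.}
The compact set $\cT$ is invariant under dilations and, by Lemma~\ref{lem:typical} ii), under tangential translations. So some $v\in\cT$ satisfies $v(\nu)=\overline\lambda$. Consider all pairs $(v,K_1)$ where $v$ is such a blow-up, $K_1$ is compact and convex with $0\in K_1\subset K'$, and $\nabla_{X'}v\in K_1$ almost everywhere. Choose a pair for which $K_1$ has minimal dimension.

Suppose that $K_1\ne\{0\}$. Since $0$ is an extreme point of $K_1$, there is a tangential vector $e$ such that $e\cdot P'$ is nonnegative and not identically zero on $K_1$. Then $v(\cdot+se)$ is nondecreasing in $s$ and bounded above by $\overline\lambda x_d$. Its limit $\tilde v\in\cT$ as $s\to+\infty$ is invariant in the direction $e$. It satisfies $\tilde v(\nu)=\overline\lambda$ and $\nabla_{X'}\tilde v\in K_1\cap e^\perp$, which contradicts minimality.

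Hence $v=V(x_d)$, where $V$ is a viscosity solution of $g(V')=0$ in $(0,+\infty)$, with $V(0)=0$, $V(1)=\overline\lambda$ and $V(z)\le\overline\lambda z$.\medskip

\noindent{\bf Step 5: the critical slopes are attained by linear blow-ups.}
We claim that $V(z)/z$ is monotone. Otherwise, there are $0<z_1<z_2<z_3$ and an interval of values $\lambda$ for which $V(z)-\lambda z$ has alternating strict signs at these three points. As this function vanishes at $0$, it has both a local maximum and a local minimum in $(0,z_3)$. So $g(\lambda)=0$ on an interval, which b) excludes.

It follows that $V(z)/z$ tends to its maximum $\overline\lambda$ as $z\to0$ or as $z\to+\infty$. By dilation, $\overline\lambda x_d\in\cT$. In the same way, $\underline\lambda x_d\in\cT$.\medskip

\noindent{\bf Step 6: the contradiction.}
Let $\lambda\in(\underline\lambda,\overline\lambda)$ and $0<\e<\overline\lambda-\lambda$, and consider
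\[\chi(X):=u(X)-\lambda x_d-\e|X|.\]
This function is nonpositive on $\Gamma$ near $0$. It is negative on arbitrarily small half-spheres centred at $0$, because $\underline\lambda x_d\in\cT$. It is positive at points arbitrarily close to $0$, because $\overline\lambda x_d\in\cT$. So it has local maxima in $Q$ arbitrarily close to $0$, and at these points
\[G\Big(X,\lambda\nu+\e\frac{X}{|X|}\Big)\le0 .\]
Letting $X\to0$ and then $\e\to0$, we get $g(\lambda)\le0$. The symmetric argument with $u-\lambda x_d+\e|X|$ gives $g(\lambda)\ge0$. Thus $g$ vanishes on $(\underline\lambda,\overline\lambda)$, which contradicts b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wells}]
In case 1), write $P'=(p_0,p')$ and $P^\circ=(\bar p_0,\bar p')$, and omit the variable $X$. For $P\in\cN(X)$, we have $p_0-\bar p_0+(p'-\bar p')\cdot Dk(p')=0$. In particular, $P'\ne P^\circ$ implies $p'\ne\bar p'$. Moreover,
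\[p_0-\bar p_0+(p'-\bar p')\cdot Dk(\bar p')=-(p'-\bar p')\cdot\big(Dk(p')-Dk(\bar p')\big).\]
The left hand side is an affine function of $P'$ that vanishes at $P^\circ$. The right hand side has a fixed strict sign for $p'\ne\bar p'$. Hence condition b) of Theorem~\ref{th:neumann} holds.

In case 2), let $P\in\cN(X)$ with $p_d\ne0$. Then $\partial_rh(X,|p|)=0$, so $D_pH(X,p)=0$. The last equation in the definition of $\cN(X)$ gives $p_0=u_t(X)$, and so $-u_t(X)=h(X,|p|)$ is a critical value. At all other points, condition a) holds.
\end{proof}

\section{Counterexamples}\label{s6}

\begin{proof}[Proof of Proposition~\ref{pro:counter}]
Let
\[H(p):=(|p|^2-2p_1)^2\,(|p|^2-2p_2)^2\,(|p|^2-4).\]
Its leading term is $|p|^{10}$, so it is coercive and affine on no segment. It is nonpositive for $|p|\le2$. It vanishes on the two circles $|p-e_i|=1$, which pass through the origin.\medskip

\noindent{\bf Step 1: a compactly supported solution.}
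The function $x\mapsto|x-y|+(x-y)\cdot e_i$ is nonnegative and vanishes exactly on the half-line $y-[0,+\infty)e_i$. Away from $y$, it is smooth and its gradient lies on the circle $|p-e_i|=1$. We take $i=1$ with $y=(2,0),(2,1)$, and $i=2$ with $y=(0,2),(1,2)$. This gives four functions, each of which vanishes, together with its gradient, on one side of the square $[0,1]^2$. Let $\omega$ be their minimum in the square, extended by $0$ outside.

The function $\omega$ is positive in the open square. It is $2$-Lipschitz, and hence a subsolution of $H(D\omega)=0$. In the open square, any element of $D^-\omega$ is the gradient of one of the four functions, so it is a zero of $H$. At all other points, $\omega$ is differentiable with zero gradient. Hence $\omega$ is a solution.\medskip

\noindent{\bf Step 2: copies at all scales.}
We set
\[u(x):=\sum_{k\ge1}\sum_{j\in\Z}2^{-k}\,\omega\big(2^kx-(j,1)\big).\]
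The supports are squares with disjoint interiors. They form a locally finite family in $\{x_2>0\}$, and $Du=0$ on their sides. So $u$ is a bounded $2$-Lipschitz solution.

It is nonnegative, and it vanishes on the lines $x_2=0$ and $x_2=2^{-k}$. At boundary points, we therefore have $p_2\ge0$ on $D^+u$ and $p_2\le0$ on $D^-u$, and \eqref{eq:neumann} holds. Finally, with $\{\cdot\}$ denoting the fractional part,
\[u(x_1,2^{-k})=0\qquad\mbox{and}\qquad u\big(x_1,\tfrac32\,2^{-k}\big)=2^{-k}\,\omega\big(\{2^kx_1\},\tfrac12\big).\]
If $x_1$ is not dyadic, then $\{2^kx_1\}\in[\frac14,\frac12]$ for infinitely many $k$. So $u(x_1,x_2)/x_2$ has no limit as $x_2\to0^+$.
\end{proof}

\begin{rem}[The convexity of $\pi$ cannot be dropped in Corollary~\ref{cor:classes}]
For $d=3$, let
\[f(p):=p_3|p|^2-3p_1^2p_2,\qquad H(p):=f(p)^2+\max(0,p_1^2+p_2^2-2)^2 .\]
Since $\partial_{p_3}f>0$ away from the origin, $f(p',\cdot)$ has a unique zero $\pi(p')$. The Hamiltonian $H$ is $C^1$ and coercive, and it satisfies condition 2) on $\{x_3>0\}$, except that $\pi$ is not convex. The function $f$ vanishes on the lines spanned by $n_1=e_1$, $n_2=e_2$ and $n_3=(1,1,1)$. Let
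\[\omega(x):=-\min_i\dist(n_i\cdot x,\Z)^2\quad\mbox{on}\quad\{0\le n_i\cdot x\le1,\ i=1,2,3\},\]
extended by $0$ outside. This function is a supersolution, because $H\ge0$. It is a subsolution, because every element of $D^+\omega$ has the form $sn_i$ with $|s|\le1$. As above, we place one rescaled copy in each cube of a dyadic decomposition of $\{0<x_3<1\}$. For almost every $x'$, the sequence $2^kx'$ is dense modulo $\Z^2$, and there is no normal derivative at $(x',0)$.
\end{rem}

\begin{rem}[The gradient need not converge in $L^1$]\label{rem:L1}
Let $d=2$ and $H(p)=p_2^2/2$. For $k\ge1$, set $\e_k:=2^{-12\cdot4^k}$, $t_k:=\e_k^{1/4}$ and $d_k(x_2):=\dist(x_2,\e_k^{2/3}\Z)$, and define
\[w_k(t,x):=\min_{y\in\R}\Big\{d_k(y)+\frac{(x_2-y)^2}{2t}\Big\}-\e_k\big(2+\sin(x_1/\e_k)\big).\]
As $H$ is convex, $u:=\min(0,\inf_kw_k)$ is a Lipschitz solution for $t>0$. The set $S:=\{x_2:\ d_j(x_2)\ge4\e_j\ \mbox{ for all }j\}$ has positive measure.

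Consider the points $(t_k,x)$ with $x_2\in S$. For $j<k$, we have $w_j\ge d_j-t_k/2-3\e_j>0$. For $j>k$, we have
\[w_k\le\e_k^{13/12}-\e_k\le-\e_k/2<-3\e_j\le w_j .\]
So $u=w_k$ at these points, and $\partial_{x_1}u(t_k,x)=-\cos(x_1/\e_k)$. Hence $Du(t,\cdot)$ has no limit in $L^1_{loc}$ as $t\to0^+$, although by Theorem~\ref{th:main} the function $u$ is differentiable at almost every point of $\{t=0\}$.
\end{rem}

\end{document}
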